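\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of local energy decay for the one-dimensional Born-Infeld equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L72; Secondary 35B40, 35Q60}
\keywords{Born-Infeld equation, decay estimates, monotonicity}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{abstract}
Alejo and Mu\~noz proved that globally small $H^{s+1}\times H^s$ solutions, $s>\frac12$, of the Born-Infeld equation in $1+1$ dimensions decay in the energy norm on the region $|x|\lesssim |t|/\log^2|t|$. We give a short proof of their theorem. The sum of the energy and momentum densities is a sum of two squares, and its flux is the difference of the same squares. For small solutions the first square dominates, so this density can only travel to the right. This yields decay on the larger region $|x|<|t|/4$, with an explicit bound by the tail of the initial energy.
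\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}
We consider real-valued solutions $u=u(t,x)$ of the Born-Infeld equation
\begin{equation}\label{BI}
(1-u_t^2)\,u_{xx}+2u_xu_t\,u_{tx}-(1+u_x^2)\,u_{tt}=0,\qquad (t,x)\in\R^{1+1},
\end{equation}
which governs plane waves in the nonlinear electrodynamics of \cite{BI}. Put $L:=(1+u_x^2-u_t^2)^{1/2}$. Since
\[
L^3\partial_x\Big(\frac{u_x}{L}\Big)=(1-u_t^2)u_{xx}+u_xu_tu_{tx},\qquad
L^3\partial_t\Big(\frac{u_t}{L}\Big)=(1+u_x^2)u_{tt}-u_xu_tu_{tx},
\]
equation \eqref{BI} is equivalent, when $L>0$, to the timelike minimal surface equation
\begin{equation}\label{MS}
\partial_x\Big(\frac{u_x}{L}\Big)=\partial_t\Big(\frac{u_t}{L}\Big).
\end{equation}
Every traveling wave $f(x\pm t)$ is a solution, so decay can only be local in space.

Small global solutions were constructed by Lindblad \cite{Lindblad} for compactly supported data, and by Wong \cite{Wong} under mild decay assumptions. The equation can also be integrated in coordinates that depend on the solution, an idea going back to Barbashov and Chernikov \cite{BC}. Convergence to traveling waves was studied by Liu and Zhou \cite{LZ} for classical solutions, and by Peng and Yang \cite{PY} for entropy solutions. The latter use Riemann invariants, Lagrangian coordinates and an explicit solution formula to prove convergence in $L^1$, and they remark that an $L^p$ version can be obtained.

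\subsection{Main result}
The purpose of this note is to give a short proof of the main theorem of Alejo and Mu\~noz \cite[Theorem 1.1]{AM}, which is assertion \eqref{AS} below.

\begin{thm}\label{TH1}
Let $s>\frac12$. There is $\ve\in(0,1)$, depending only on $s$, such that every solution of \eqref{BI} with
\begin{equation}\label{Stab}
\sup_{t\in\R}\|(u,u_t)(t)\|_{(H^{s+1}\times H^s)(\R)}<\ve
\end{equation}
satisfies, for all $t\in\R$,
\begin{equation}\label{Tail}
\int_{|x|<|t|/4}(u_x^2+u_t^2)(t,x)\,dx\le 2\int_{|x|>|t|/4}(u_x^2+u_t^2)(0,x)\,dx .
\end{equation}
In particular, for any $C>0$ and $I(t):=\big(-\frac{C|t|}{\log^2|t|},\frac{C|t|}{\log^2|t|}\big)$, $|t|\ge2$,
\begin{equation}\label{AS}
\lim_{t\to\pm\infty}\|(u,u_t)(t)\|_{(\dot H^1\times L^2)(I(t))}=0 .
\end{equation}
\end{thm}

The proof in \cite{AM} has three stages. A virial identity with an expanding weight gives a space-time integral bound. That bound gives decay along a sequence of times. A localized energy identity then extends the decay to all times.

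Here we use one conservation law, checked in one line, and one sign. There are no error terms, no space-time bound and no sequence of times. Nor do we need the characteristics, changes of coordinates or solution formulas of \cite{BC,LZ,PY}. The model for the argument is the free wave equation, for which $(u_x-u_t)^2$ moves to the right with speed $1$. For \eqref{BI}, a comparable density moves to the right with speed at least $\frac12$.

The ingredients are classical. The conservation law is a combination of the energy and momentum laws, which are used separately in \cite{AM}; see \cite{AO} for many others. Its light-cone form underlies the change of variables in Conti, Negro and Tateo \cite[Section 3.1]{CNT}. Positivity of energy plus momentum is a standard tool for wave equations (see, e.g., Lindblad and Tao \cite{LT}), and monotonicity of a conserved density on a moving half-line is familiar from the work of Martel and Merle \cite{MM} on generalized KdV equations. Our contribution is the observation that these ideas give \eqref{Tail} directly.

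\subsection{Organization of this paper}
Section \ref{S2} contains the conservation law and its justification for all $s>\frac12$. Theorem \ref{TH1} is proved in Section \ref{S3}. A final remark, not needed for the theorem, treats the whole light cone, a case left open in \cite{AM}.

\section{A conservation law}\label{S2}

\subsection{Energy-momentum identity}
Let $u$ be as in Theorem \ref{TH1}, and set
\[
\partial_\pm:=\partial_x\pm\partial_t,\qquad a:=\partial_-u,\qquad b:=\partial_+u,
\qquad\text{so that}\qquad L^2=1+ab .
\]
By the Sobolev embedding, $|a|,|b|\le\frac12$ if $\ve$ is small. Define
\[
A:=\frac{a^2}{L},\qquad B:=\frac{(L-1)^2}{L}=L+\frac1L-2 .
\]
Since $|L-1|\le|L^2-1|=|ab|\le\frac12|a|$ and $\frac56\le L\le\frac43$, we have
\begin{equation}\label{Bounds}
0\le B\le\tfrac14A,\qquad \tfrac34a^2\le A+B\le\tfrac32a^2 .
\end{equation}

\begin{lem}\label{Law}
We have $\partial_t(A+B)+\partial_x(A-B)=0$. Consequently, if $w\in C^1(\R^2)$ is bounded together with its first derivatives, then
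\begin{equation}\label{Weighted}
\frac{d}{dt}\int w\,(A+B)\,dx=\int\big(w_t\,(A+B)+w_x\,(A-B)\big)\,dx .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{MS} reads $\partial_+(a/L)=-\partial_-(b/L)$, and clearly $\partial_+a=\partial_-b$. Hence
\[
\partial_+A=\frac aL\,\partial_-b-a\,\partial_-\Big(\frac bL\Big)
=\frac{ab}{L^2}\,\partial_-L=\Big(1-\frac1{L^2}\Big)\partial_-L=\partial_-B,
\]
which is the first claim. Multiplying by $w$ and integrating by parts gives \eqref{Weighted}.
\end{proof}

\subsection{Regularity}
We check that these computations, including the passage from \eqref{BI} to \eqref{MS}, are valid under \eqref{Stab} alone. As $s>\frac12$, the space $X:=\R\oplus H^s$ is a Banach algebra, and by duality it acts continuously on $H^{-s}\supset H^{s-1}$. This defines the products in \eqref{BI}, which is understood in distributions after solving for $u_{tt}$. Thus $v:=(u_x,u_t)$ is bounded in $H^s$, and $\partial v$ is bounded in $H^{-s}$ for $\partial\in\{\partial_t,\partial_x\}$.

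We used only the chain rule $\partial F(v)=F'(v)\partial v$, which includes the product rule, for finitely many functions $F$ analytic near $0$. It holds for the mollifications $v_n$ of $v$ in $x$, since these are Lipschitz in $(t,x)$. For a.e.\ $t$, and with uniform bounds, $v_n\to v$ in $H^s$ and $\partial v_n\to\partial v$ in $H^{-s}$. For small $\ve$ the Taylor series of $F$ and $F'$ converge uniformly in $X$, so likewise $F(v_n)\to F(v)$ and $F'(v_n)\to F'(v)$ in $X$. The chain rule therefore holds for $v$ in distributions.

Finally, $v$ is Lipschitz in time with values in $H^{-s}$, and $\|f\|_{L^2}^2\le\|f\|_{H^s}\|f\|_{H^{-s}}$. Hence $v\in C(\R;L^2)$ and $A,B\in C(\R;L^1)$, which justifies \eqref{Weighted}.

\section{Proof of Theorem \ref{TH1}}\label{S3}

\begin{proof}[Proof of Theorem \ref{TH1}]
Let $\varphi\in C^1(\R;[0,1])$ be nonincreasing, with bounded derivative. By \eqref{Weighted} and \eqref{Bounds},
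\[
\frac{d}{dt}\int\varphi\Big(x-\frac t2\Big)(A+B)\,dx
=\frac12\int\varphi'\Big(x-\frac t2\Big)(A-3B)\,dx\le0 .
\]
Fix $T>0$, integrate over $[0,T]$, and let $\varphi$ tend pointwise to the indicator function of $(-\infty,-T/4)$. Using \eqref{Bounds} again, we obtain
\[
\int_{x<T/4}a^2(T,x)\,dx\le2\int_{x<-T/4}a^2(0,x)\,dx .
\]
The same inequality for the solution $u(t,-x)$ reads
\[
\int_{x>-T/4}b^2(T,x)\,dx\le2\int_{x>T/4}b^2(0,x)\,dx .
\]
Since $a^2+b^2=2(u_x^2+u_t^2)$, adding the two gives \eqref{Tail} for positive times. Negative times follow by considering $u(-t,x)$.

The right-hand side of \eqref{Tail} is the tail of a convergent integral, and $I(t)\subset(-|t|/4,|t|/4)$ for large $|t|$. This proves \eqref{AS}.
\end{proof}

\begin{rem}[Final remark: the whole light cone]
A different weight in \eqref{Weighted} gives, for all $R\ge1$ and $t\in\R$,
\begin{equation}\label{Cone}
\int_{|x|<|t|-R}(u_x^2+u_t^2)(t,x)\,dx\le2\int_{|x|>R-1}(u_x^2+u_t^2)(0,x)\,dx .
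\end{equation}
To see this, put $\tilde A:=b^2/L$ and consider the well-known characteristic coordinate (compare \cite{PY,CNT})
\[
z(t,x):=x-t+\frac14\int_{-\infty}^x(\tilde A+B)(t,y)\,dy .
\]
By interpolation, $v$ is continuous in $(t,x)$. Applying \eqref{Bounds} and Lemma \ref{Law} to $u(t,-x)$, we find that $z\in C^1$ and
\[
0\le z-(x-t)\le\ve^2<1,\qquad z_x=1+\tfrac14(\tilde A+B),\qquad z_t=-1+\tfrac14(\tilde A-B).
\]
Since $A\tilde A=(L-1/L)^2=B^2+4B$,
\[
z_t\,(A+B)+z_x\,(A-B)=\tfrac12(A\tilde A-B^2)-2B=0 .
\]
By \eqref{Weighted}, $\int\varphi(z)(A+B)\,dx$ is constant in time. Letting $\varphi$ tend to the indicator function of $(-\infty,1-R)$, we get
\[
\int_{x<t-R}a^2(t,x)\,dx\le2\int_{x<1-R}a^2(0,x)\,dx,
\]
and \eqref{Cone} follows by the two reflections used above.

Hence \eqref{AS} holds with $I(t)$ replaced by $\{|x|<|t|-R(t)\}$ whenever $R(t)\to+\infty$, however slowly. It fails for every constant $R$: take $u=f(x-t)$, with $f\ne0$ small, smooth and supported in $(-R-1,-R)$.
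\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} M. A. Alejo and C. Mu\~noz, \emph{Almost sharp nonlinear scattering in one-dimensional Born-Infeld equations arising in nonlinear electrodynamics}, Proc. Amer. Math. Soc. 146 (2018), 2225--2237; arXiv:1707.02595.

\bibitem{AO} M. Arik, F. Neyzi, Y. Nutku, P. J. Olver and J. M. Verosky, \emph{Multi-Hamiltonian structure of the Born-Infeld equation}, J. Math. Phys. 30 (1989), 1338--1344.

\bibitem{BC} B. M. Barbashov and N. A. Chernikov, \emph{Solution of the two plane wave scattering problem in a nonlinear scalar field theory of the Born-Infeld type}, Soviet Phys. JETP 24 (1967), 437--442.

\bibitem{BI} M. Born and L. Infeld, \emph{Foundations of the new field theory}, Proc. Roy. Soc. London A 144 (1934), 425--451.

\bibitem{CNT} R. Conti, S. Negro and R. Tateo, \emph{The $T\bar T$ perturbation and its geometric interpretation}, J. High Energy Phys. (2019), no. 2, 085; arXiv:1809.09593.

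\bibitem{Lindblad} H. Lindblad, \emph{A remark on global existence for small initial data of the minimal surface equation in Minkowskian space time}, Proc. Amer. Math. Soc. 132 (2004), 1095--1102.

\bibitem{LT} H. Lindblad and T. Tao, \emph{Asymptotic decay for a one-dimensional nonlinear wave equation}, Anal. PDE 5 (2012), 411--422; arXiv:1011.0949.

\bibitem{LZ} J. Liu and Y. Zhou, \emph{Asymptotic behaviour of global classical solutions of diagonalizable quasilinear hyperbolic systems}, Math. Methods Appl. Sci. 30 (2007), 479--500.

\bibitem{MM} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{PY} Y.-J. Peng and Y.-F. Yang, \emph{Well-posedness and long-time behavior of Lipschitz solutions to extremal surface equations}, arXiv:1010.4403.

\bibitem{Wong} W. W. Y. Wong, \emph{Global existence for the minimal surface equation on $\R^{1,1}$}, Proc. Amer. Math. Soc. Ser. B 4 (2017), 47--52; arXiv:1601.01096.

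\end{thebibliography}

\end{document}
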